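\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\newtheorem*{que}{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title{Rigidity of algebraic geometry over hyperrings}
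\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14A23 (primary), 16Y20, 13H05 (secondary)}
\keywords{hyperring scheme, quotient hyperring, Cohen structure theorem, product formula, $\mathbb F_1$-geometry}

\begin{abstract}
We call a hyperring classical if it is the quotient of a ring by a group of units. In the algebraic part of this paper, we show that a hyperring is classical if and only if it is cut out of another hyperring by a regular sequence of length two. We deduce a Cohen structure theorem for hyperrings of dimension at least two, and unique factorization in regular local hyperrings. In the geometric part, we prove that a normal Noetherian hyperring scheme comes from an ordinary formal scheme along every closed subset of codimension at least two. We also prove that a hyperfield with a nontrivial product formula is classical, and that its two candidate projections to $\overline{\Spec\mathbb Z}$, if it has them, must coincide.
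\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hyperrings are rings whose addition may take several values. The familiar ones come from a construction of M.~Krasner \cite{Kr}: if $A$ is a ring and $G\subseteq A^\times$ is a subgroup, the set $A/G$ of orbits is a hyperring. We call such hyperrings \emph{classical}. Krasner asked whether there are others, and C.~Massouros \cite{Ma} found some. In fact, T.~Le and C.~Lowen \cite{LL} have proved the conjecture of M.~Baker and T.~Jin \cite{BJ} that almost no finite hyperfield is classical.

A.~Connes and C.~Consani \cite{CC} proposed hyperrings as a setting for geometry over $\mathbb F_1$, and O.~Viro \cite{Vi} proposed them as a foundation for tropical geometry. With both aims in view, J.~Jun \cite{Jun} constructed integral hyperring schemes. He also showed that dividing an integral affine $\mathbb Q$-scheme by $\mathbb Q^\times$ produces one. How much the theory can add to ordinary algebraic geometry depends on the converse problem.

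\begin{que}
Which hyperring schemes arise from ordinary schemes by Krasner's construction?
\end{que}

\begin{rmk}
The earlier positive results known to us prescribe the addition in advance. The closest is due to Connes and Consani \cite[\S3]{CC}. Using work of Prenowitz, Lyndon and Karzel on projective geometries, they showed that a hyperdomain of dimension greater than three over $\mathbf K=\{0,1\}$ is classical. There one assumes $1+1=\{0,1\}$. Stringent hyperfields are treated by N.~Bowler and T.~Su \cite{BS}, and Krasner's discretely valued hyperfields by J.~Tolliver \cite{To} and A.~Linzi \cite{Li}. We assume nothing about the addition. Our hypotheses are the usual ones of algebraic geometry.
\end{rmk}

The paper is arranged as follows. In \S2 we fix terminology. In \S3 we study hyperrings algebraically, starting with a characterization of Krasner's quotients which needs no finiteness hypothesis.

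\begin{thmA}[Theorem \ref{krasner}]
A hyperring is classical if and only if it is isomorphic to $R/(x,y)$ for some hyperring $R$ and some regular sequence $x,y$ in $R$.
\end{thmA}

The ring that we construct is canonical enough to pass to the limit. This gives our main local result, a Cohen structure theorem.

\begin{thmB}[Theorem \ref{cohen}, Proposition \ref{wide}]
Let $(R,\fm)$ be a Noetherian local hyperdomain of dimension at least two which is complete or normal. Then there are a complete Noetherian local ring $(A,\fn)$, a closed subgroup $G\subseteq A^\times$, and compatible isomorphisms
\[R/\fm^n\simeq (A/\fn^n)/G\qquad(n\geq1).\]
These data are unique up to unique isomorphism.
\end{thmB}

Regular local hyperrings are known to be hyperdomains \cite{BJC}, and unique factorization has been studied in the related setting of Noether lattices \cite{AJ}. The structure theorem gives access to results whose usual proofs are homological.

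\begin{thmC}[Theorem \ref{regular}]
A regular local hyperring has unique factorization, its localizations at primes are regular, and it satisfies Serre's dimension inequality.
\end{thmC}

In \S4 we turn to geometry and prove a converse to Jun's construction.

\begin{thmD}[Theorems \ref{codim} and \ref{complete}]
Let $X$ be a Noetherian integral hyperring scheme.
\begin{enumerate}
\item If $X$ is normal, its infinitesimal neighborhoods along a closed subset of codimension at least two are Krasner quotients of those of a canonical ordinary formal scheme.
\item If $\Gamma(X,\mathcal O_X)$ is a hyperfield and $X$ is not a point, then $X\simeq Y/G$ for an ordinary integral scheme $Y$ and a group $G$ of global units.
\end{enumerate}
\end{thmD}

Theorem B fails in dimension one, and a regular affine hyperring scheme of any dimension $d\geq2$ can fail to be classical globally (Examples \ref{dimone} and \ref{mixed}). Finally, we allow archimedean places.

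\begin{thmE}[Theorem \ref{product}]
A hyperfield $F$ with a nontrivial product formula is classical. There is at most one homomorphism $\mathbb Q\to F$ on whose image the height is not identically zero.
\end{thmE}

A central goal of $\mathbb F_1$-geometry is a square of $\overline{\Spec\mathbb Z}$ which is larger than its diagonal. By Theorem E, no hyperfield can serve as its function field if one asks for a product formula under which both projections have nonzero height. Our proofs use the equality $r(s+t)=rs+rt$ throughout. They do not apply to multirings or to blueprints, where a two-dimensional square does exist \cite{Lo}.

\section{Review: Hyperrings and Krasner quotients}

We follow \cite[\S\S2--3]{Jun} for hyperrings, hyperideals, quotients and localizations. Rings and hyperrings are commutative, and homomorphisms preserve $0$ and $1$. We use reversibility, $u\in v+w\Leftrightarrow w\in u-v$, without comment. A map $f$ is \emph{strict} if $f(u+v)=f(u)+f(v)$. A sub-hyperring $S\subseteq R$ is \emph{strict} if it contains the whole sum in $R$ of any two of its elements. A \emph{hyperdomain} is a hyperring without zero-divisors.

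A \emph{hypermodule} over $S$ is a canonical hypergroup $M$ with an action of $S$ for which both distributive laws hold as equalities. The sets $Su$ and $N+N'$ are submodules whenever $u\in M$ and $N,N'$ are submodules. We write $u\equiv v \pmod N$ if $u\in v+N$, and form $M/N$ as in \cite[\S3.1]{Jun}. A strict linear map $f$ with zero kernel is injective, since $f(u)=f(v)$ gives $0\in f(u-v)$. In particular, one can cancel a non-zero-divisor. The modular law and the isomorphism theorems for strict linear maps hold with their usual proofs, so the length $\ell$ is additive.

\begin{lem}\label{projection}
Suppose $M=P+N$ with $P\cap N=0$. Each $u\in M$ is congruent modulo $N$ to a unique $p(u)\in P$, and $p$ is strict and linear.
\end{lem}
\begin{proof}
The map $P\to M/N$ is strict and surjective with zero kernel, hence is an isomorphism. Compose its inverse with the strict map $M\to M/N$.
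\end{proof}

\begin{dfn}
A \emph{presentation} of a hyperring $S$ is a surjective multiplicative map $\pi:A\to S$ from a ring, such that $G=\pi^{-1}(1)$ is a subgroup of $A^\times$, the fibers of $\pi$ are the $G$-orbits, and
\[r+s=\pi\bigl(\pi^{-1}(r)+\pi^{-1}(s)\bigr)\qquad(r,s\in S).\]
Equivalently, $\pi$ induces an isomorphism $A/G\simeq S$.
\end{dfn}

\begin{lem}\label{presentation}
Let $\pi:A\to S$ be a presentation.
\begin{enumerate}
\item The map $\fb\mapsto\pi^{-1}\fb$ is a bijection from hyperideals to ideals. It preserves inclusions, sums, products and primality.
\item The induced maps $A/\pi^{-1}\fb\to S/\fb$ and $T^{-1}A\to\pi(T)^{-1}S$ are presentations, for $\fb$ proper and $T\subseteq A\setminus0$ multiplicative. Their groups are the images of $G$.
\end{enumerate}
\end{lem}
\begin{proof}
Every ideal of $A$ is a union of $G$-orbits, so (1) follows from the formula for sums. Next, $\pi(a)\equiv\pi(b)\pmod\fb$ means $a\in Gb+\pi^{-1}\fb$. Likewise $\pi(a)/\pi(u)=\pi(b)/\pi(v)$ means $wav\in Gwbu$ for some $w\in T$. This identifies the fibers in (2). Sums in a quotient or a localization are computed on representatives, so the formula for sums is inherited.
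\end{proof}

A hyperring is \emph{Noetherian} if its hyperideals satisfy the ascending chain condition. A hyperdomain $R$ is \emph{normal} if it contains each $u\in\Frac R$ with $u^n\in R+Ru+\dots+Ru^{n-1}$ for some $n\geq1$. Let $(R,\fm)$ be Noetherian and local, and put $\lambda_R(n)=\ell(R/\fm^n)$. We call $R$ \emph{regular} if $\fm$ has $\dim R$ generators. We call $R$ \emph{complete} if $R\to\varprojlim R/\fm^n$ is bijective and a relation $w\in r+s$ holds as soon as it holds modulo every $\fm^n$. The elementary Noetherian theory that we need is in Appendix \ref{app}.

\section{Algebraic aspects of rigidity}

\subsection{Recovering a ring from polynomials}

Let $S$ be a strict sub-hyperring of $V$. An element $t\in V$ is \emph{transcendental} over $S$ if $0\in\sum s_it^i$ with $s_i\in S$ forces all $s_i=0$.

The following construction is modelled on $V=B[t]/G$. There the class of $1+at$ determines $a\in B$ itself, because the constant term removes the ambiguity by $G$. Moreover, both $a+b$ and $ab$ can be read from the product $(1+at)(1+bt)$, which is single-valued in any hyperring.

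\begin{thm}\label{poly}
If some $t\in V$ is transcendental over $S$, then $S$ is classical.
\end{thm}
\begin{proof}
Let $W=\sum_{i\geq0}St^i$. For $E\subseteq\mathbb N$, Lemma \ref{projection} gives a strict $S$-linear projection $p_E$ of $W$ onto $\sum_{i\in E}St^i$ along the other powers. Write $c_i=p_{\{0,i\}}$. We first show that for $i\geq2$,
\begin{equation}\label{plane}
(c_1,c_i):1+St+St^i\longrightarrow(1+St)\times(1+St^i)\quad\text{is bijective.}
\end{equation}
If $u\in1+rt$ and $v\in1+st^i$, then $v\in u+st^i-rt$. Hence some $w\in u+st^i$ has $v\in w-rt$, and $w$ maps to $(u,v)$. If $w,w'$ have the same image, then $w'\in w+rt$ and $w'\in w+st^i$ for some $r,s$. So $st^i-rt$ meets $w-w=(1-1)w$, and contains $s'w$ for some $s'\in S$. Applying $p_{\{0\}}$ gives $s'=0$. Thus $r=s=0$ and $w'=w$.

Let $A$ be a copy of the set $1+St$, and write $[a]\in W$ for the element corresponding to $a\in A$. Define the surjection $\pi:A\to S$ by $[a]\in1+\pi(a)t$. Put $G=\pi^{-1}(1)$ and fix $e\in G$.

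\emph{Addition.} Define
\begin{equation}\label{add}
[a\oplus b]=c_1([a][b]).
\end{equation}
Since $c_1$ is reduction modulo the hyperideal $t^2W$, this is a commutative monoid law. Its neutral element $0$ has $[0]=1$ and is the only element of $\pi^{-1}(0)$. For $a\in A$ and $s\in S$, distributivity gives
\[\{[a\oplus b]:\pi(b)=s\}=c_1([a]+st[a])=[a]+st.\]
For $s=-\pi(a)$ this set contains $1$, so $A$ is a group. Taking the union over all $a$ with $\pi(a)=r$ gives $1+(r+s)t$. Therefore
\begin{equation}\label{sums}
\pi\bigl(\pi^{-1}(r)\oplus\pi^{-1}(s)\bigr)=r+s.
\end{equation}

\emph{Multiplication.} For $g\in G$, the strict linear map $v\mapsto c_2(v[g])$ sends $1,t$ to $1,t^2$. So it is an isomorphism $S+St\to S+St^2$ taking $1+st$ onto $1+st^2$. The same holds for $v\mapsto c_3(v[e]^2)$, with $t^3$ in place of $t^2$. Hence
\[[a]_2=c_2([a][e]),\qquad [a]_3=c_3([a][e]^2)\]
are bijections from $A$ to $1+St^2$ and $1+St^3$, with $[a]_i\in1+\pi(a)t^i$. Define
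\begin{equation}\label{mult}
[ab]_2=c_2([a][b]).
\end{equation}
This product is commutative with identity $e$, and $\pi(ab)=\pi(a)\pi(b)$. Multiplication by any $g\in G$ is bijective.

If $f,f'\in1+St+St^2$ and $c_2(f)=c_2(f')$, then $f\equiv f'$ modulo $St$, so $f[a]\equiv f'[a]$ modulo $St+St^2$. Thus $c_3(f[a])$ depends only on $c_2(f)$ and $a$. Using this twice, we find that
\begin{equation}\label{cubic}
c_2(f)=[b]_2\quad\Longrightarrow\quad c_3(f[a])=c_3([a][b][e])=c_3([ab][e][e])=[ab]_3.
\end{equation}
In particular $[(ab)c]_3=c_3([a][b][c])$ is symmetric in $a,b,c$. So the product is associative, and $G$ is a group of units.

\emph{Distributivity.} By \eqref{plane}, identify $Q=1+St+St^3$ with $A\times A$, letting $(a,b)$ be the element with $c_1=[a]$ and $c_3=[b]_3$. A \emph{line of slope $c$} is a set $w+St[c]_2$ with $w\in Q$. Lines of the same slope are cosets of one submodule, so they are equal or disjoint. Put $p=p_{\{0,1,3\}}$.

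Given $b,c\in A$, use \eqref{plane} to choose $f\in1+St+St^2$ with $c_1(f)=[b]$ and $c_2(f)=[c]_2$. Then
\[p\bigl(f(1+St)\bigr)=p(f)+Sp(tf)=p(f)+St[c]_2.\]
We compute the coordinates of the left side by \eqref{add} and \eqref{cubic}, and conclude that
\[\Lambda_{b,c}=\{(a\oplus b,\ ac):a\in A\}\]
is a line of slope $c$.

For $k\in A$, consider the map $\tau_k(w)=p(w[k]_3)$ on $Q$. It takes lines of slope $c$ onto lines of slope $c$, because $p(t[c]_2[k]_3)=t[c]_2$. It preserves $c_1$. Since $St[k]_3\subseteq St+St^4$, we have $c_3(\tau_k(w))=c_3(c_3(w)[k]_3)$. Thus $\tau_k(a,b)=(a,b*k)$ for an operation $*$ on $A$ with $0*k=k$.

Now both
\[\Lambda_{-b,c}=\{(a,(a\oplus b)c):a\in A\}\quad\text{and}\quad\tau_{bc}(\Lambda_{0,c})=\{(a,ac*bc):a\in A\}\]
are lines of slope $c$ through $(0,bc)$. Hence $(a\oplus b)c=ac*bc$. The case $c=e$ shows that $*$ equals $\oplus$. So $A$ is a commutative ring.

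\emph{Fibers.} Suppose $\pi(a)=\pi(b)=r$. The point $(a,b)\in Q$ lies in
\[1+rt+rt^3=1+rt(1+t^2),\]
hence in $1+rt[g]_2$ for some $g\in G$. It is therefore on the line of slope $g$ through $(0,0)$, which is $\Lambda_{0,g}$. So $b=ag$. With \eqref{sums}, this shows that $\pi$ is a presentation.
\end{proof}

\subsection{Krasner's problem in codimension two}

For elements $x,y$ of a hyperring $R$ and $k\geq1$, put
\[J_k(x,y)=\bigcup_{s\geq0}\bigl((x^{s+k},y^{s+k}):(xy)^s\bigr).\]
The union is increasing, so this is a hyperideal. The $J_k(x,y)$ decrease with $k$, and $J_k(x,y)=J_1(x^k,y^k)$. For rings these are known as limit closures. Our use of them is modelled on the theory of independent elements (cf.\ \cite{Tr}).

A pair $x,y$ is a \emph{regular sequence} if $x$ is a non-zero-divisor, $y$ is a non-zero-divisor modulo $xR$, and $(x,y)\neq R$.

\begin{lem}\label{regseq}
If the first two of these conditions hold, then $J_k(x,y)=(x^k,y^k)$.
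\end{lem}
\begin{proof}
By induction, $y$ is a non-zero-divisor modulo each $x^sR$. Suppose $r(xy)^s\in ux^{s+k}+vy^{s+k}$. Then $vy^{s+k}\in x^sR$, so $v=x^sv'$. Cancelling $x^s$ gives $ux^k\in y^s(r-v'y^k)$. Hence $r-v'y^k$ meets $x^kR$, and $r\in(x^k,y^k)$. The other inclusion is clear.
\end{proof}

\begin{pro}\label{blowup}
If a proper hyperideal $J$ contains $J_1(x,y)$, then $R/J$ is classical.
\end{pro}
\begin{proof}
Put $I=(x,y)$, $S=R/J$ and $V_d=I^d/JI^d$. The monomials $x^{d-i}y^i$ span the $S$-hypermodule $V_d$, and we claim that they are independent. Suppose that $\sum r_ix^{d-i}y^i$ meets $JI^d=\sum Jx^{d-i}y^i$. For each $i$, some $r'\in r_i+J$ then satisfies $r'x^{d-i}y^i\in(x^{d-i+1},y^{i+1})$. Multiplying by $x^iy^{d-i}$ gives $r'\in J_1(x,y)$, so $r_i\in J$.

It follows that multiplication by $x$ is a strict injection $V_d\to V_{d+1}$. The union $V$ of the $V_d$ along these maps is a hyperring under the products $V_d\times V_{d'}\to V_{d+d'}$, and $S=V_0$ is a strict sub-hyperring. Let $t\in V_1$ be the class of $y$. The class of $x^{d-i}y^i$ in $V_d$ is $t^i$, so $t$ is transcendental over $S$. Apply Theorem \ref{poly}.
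\end{proof}

\begin{thm}\label{krasner}
A hyperring $S$ is classical if and only if $S\simeq R/(x,y)$ for a regular sequence $x,y$ in some hyperring $R$.
\end{thm}
\begin{proof}
If $S=A/G$, take $R=A[x,y]/G$. The converse follows from Lemma \ref{regseq} and Proposition \ref{blowup}.
\end{proof}

A classical hyperring can have many presentations. For instance, $\mathbf K=k/k^\times$ for every field $k\neq\mathbb F_2$. The next lemma shows that a thick enough neighborhood removes this ambiguity.

Keep the notation of Proposition \ref{blowup}. Fix $z\in x+y$, and let $\pi:C\to R/J$ be the presentation constructed there, with $[e]$ the class of $z$ in $V_1$. Call a hyperideal $\fk$ \emph{deep} if $\fk\cap I^d\subseteq JI^d$ for $d=0,1,2$.

\begin{lem}\label{compare}
To each presentation $\sigma:B\to R/\fk$ with $\fk$ deep, one can attach a surjective ring homomorphism $\theta:B\to C$ with $\pi\theta=\sigma$ modulo $J$. This assignment is natural: if $\fk\subseteq\fk'$ are deep, $B'\to R/\fk'$ is a presentation, and $\psi:B\to B'$ is a ring homomorphism over $R/\fk\to R/\fk'$, then $\theta'\psi=\theta$.
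\end{lem}
\begin{proof}
Let $d\leq2$ and let $\beta\in B$ lie over $(I^d+\fk)/\fk\simeq I^d/(\fk\cap I^d)$. Since $\fk$ is deep, $\beta$ has an image $\langle\beta\rangle_d\in V_d$. These maps are multiplicative, and $\langle\beta+\gamma\rangle_d\in\langle\beta\rangle_d+\langle\gamma\rangle_d$. Choose $\xi,\eta\in B$ so that $\xi,\eta,\xi+\eta$ lie over $x,y,z$, and define
\[[\theta(\beta)]=\langle\xi+\beta\eta\rangle_1.\]
Then $\theta(1)=e$ and $\pi\theta=\sigma$ modulo $J$. Every element of $x+ry$ in $R/\fk$ has the form $\sigma(\xi+\beta\eta)$, so $\theta$ is surjective. In $B$ we have
\begin{align*}
(\xi+\beta\eta)(\xi+\gamma\eta)&\equiv\xi\,(\xi+(\beta+\gamma)\eta)\pmod{\eta^2},\\
(\xi+\beta\eta)(\xi+\gamma\eta)&\equiv(\xi+\beta\gamma\eta)(\xi+\eta)\pmod{\xi\eta}.
\end{align*}
Applying $\langle\ \rangle_2$ and comparing with \eqref{add} and \eqref{mult} shows that $\theta$ is a ring homomorphism.

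Any other choice is of the form $g\xi,h\eta$ with $g\xi+h\eta=k(\xi+\eta)$ and $g,h,k\in\sigma^{-1}(1)$. Scaling by $k^{-1}$ does not change the resulting map, so assume $k=1$. Then $(g-1)\xi+(h-1)\eta=0$. As $1,t$ are independent, $g-1$ and $h-1$ lie over $J$. Hence $(g-1)\xi+\beta(h-1)\eta$ has image $0$ in $V_1$, and the two choices give the same $\theta$. Naturality follows by using $\psi(\xi),\psi(\eta)$ to compute $\theta'$.
\end{proof}

\subsection{The structure theorem}

In this subsection $R$ is Noetherian.

\begin{dfn}
A proper hyperideal $\fa$ is \emph{wide} if every power of $\fa$ contains some $J_1(x,y)$. A \emph{formal presentation} of $(R,\fa)$ consists of presentations $A_n\to R/\fa^n$, for $n\geq1$, and surjective ring homomorphisms $A_{n+1}\to A_n$ over the maps $R/\fa^{n+1}\to R/\fa^n$.
\end{dfn}

Given a formal presentation, put $A=\varprojlim A_n$ and $\hat\fa=\ker(A\to A_1)$. By Lemma \ref{presentation}, each $A_m$ is Noetherian and $\ker(A_m\to A_n)=\ker(A_m\to A_1)^n$. For such a system, $A$ is Noetherian and $A_n=A/\hat\fa^n$ \cite[$0_{\mathrm I}$, 7.2.7--7.2.8]{EGA}. By the same lemma, the groups $G_n$ of the presentations form a surjective system. So $G=\varprojlim G_n$ is a closed subgroup of $A^\times$, and $R/\fa^n\simeq(A/\hat\fa^n)/G$. We therefore also call $(A,G)$ a formal presentation.

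\begin{thm}\label{cohen}
If $\fa$ is wide, then $(R,\fa)$ has a formal presentation, unique up to unique isomorphism.
\end{thm}
\begin{proof}
For each $n$, fix $x,y,z$ as above for $J=\fa^n$, and let $C_n\to R/\fa^n$ be the resulting presentation. By Proposition \ref{noether}(1), there is $\nu(n)>n$ such that $\fa^m$ is deep for these data whenever $m\geq\nu(n)$.

Put $n_1=1$ and $n_{i+1}=\nu(n_i)$. Lemma \ref{compare} gives surjections $C_{n_{i+1}}\to C_{n_i}$ whose kernels are the preimages of $\fa^{n_i}$. Let $A_n$ be the quotient of $C_{n_i}$ by the preimage of $\fa^n$, for any $n_i\geq n$. This is a formal presentation.

Now let $(A_n)$ and $(A'_n)$ be any two. By naturality, the maps $\theta:A_m\to C_n$ for $m\geq\nu(n)$ all induce the same isomorphism $\theta_n:A_n\to C_n$. Define $\theta'_n$ likewise. Naturality forces any isomorphism between the two systems to be $\psi_n=(\theta'_n)^{-1}\theta_n$. Conversely, define $\psi_n$ by this formula. Naturality applied to $\psi_m$ shows that it reduces to $\psi_n$ whenever $m\geq\nu(n)$. Hence the $\psi_n$ are compatible.
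\end{proof}

It remains to find wide hyperideals.

\begin{lem}\label{separated}
If $(R,\fm)$ is a local hyperdomain of dimension at least two, there are $x,y\in\fm$ with $\bigcap_kJ_k(x,y)=0$.
\end{lem}
\begin{proof}
Choose $x\neq0$ in a nonmaximal prime, and $y\in\fm$ outside all minimal primes of $xR$. After localizing at a minimal prime of $(x,y)$, we may assume that $(x,y)$ contains a power of $\fm$. Let $T=R_x\cap R_y\subseteq\Frac R$. If $yu=xv$ in $T$, then $u/x=v/y\in T$. So $y$ is a non-zero-divisor on $T/xT$, and Lemma \ref{regseq} gives $J_k(x,y)\subseteq(x^k,y^k)T$.

Every finitely generated submodule $N$ of $T/R$ is killed by a power of $\fm$, so it has finite length. The kernel of $x$ on $T/R$ lies in $x^{-1}R/R$, so it is finitely generated, say of length $h$. Then $\ell(N/xN)=\ell(\ker x|_N)\leq h$ for all such $N$. Hence $\ell(T/(xT+R))\leq h$, and $T/xT$ is a Noetherian $R$-hypermodule.

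Suppose that $c\neq0$ lies in every $(x^j,y^j)T$. If $\fq$ is a minimal prime of $xR$, then $T\subseteq R_\fq$, so $\bigcap x^kT=0$ by Proposition \ref{noether}(2). Write $c=x^kc'$ with $c'\in T\setminus xT$. For $j>k$ we have $x^kc'\in ux^j+vy^j$ with $u,v\in T$. This forces $v\in x^kT$, so $c'\in(x,y^j)T$.

Thus in $T/xT$ we can write $c'=y^jc_j$, and $c_j=yc_{j+1}$. The chain $Rc_j$ stabilizes, so $c_{j+1}=ryc_{j+1}$ for some $j$ and some $r\in R$. Since $1-ry$ consists of units, $c_{j+1}=0$. This contradicts $c'\notin xT$.
\end{proof}

\begin{cor}
The residue hyperfield of any Noetherian hyperring at a prime of height at least two is classical.
\end{cor}
\begin{proof}
Localize and divide by a suitable minimal prime. By Lemma \ref{separated}, some $J_k(x,y)$ is then proper. Apply Proposition \ref{blowup} to the maximal hyperideal.
\end{proof}

\begin{pro}\label{wide}
A proper hyperideal $\fa$ is wide in each of the following cases.
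\begin{enumerate}
\item It contains a regular sequence $x,y$.
\item $R$ is a normal hyperdomain and $\fa$ has height at least two.
\item $R$ is a complete local hyperdomain of dimension at least two and $\fa=\fm$.
\end{enumerate}
\end{pro}
\begin{proof}
(1) By Lemma \ref{regseq}, $J_n(x,y)\subseteq\fa^n$.

(2) Take $0\neq x\in\fa$ and a prime of the form $\fp=(xR:b)$. Then $u=b/x\notin R$ and $u\fp\subseteq R$. If $u\fp\subseteq\fp$, all powers of $u$ would lie in the Noetherian hypermodule $x^{-1}R$, contradicting normality. So $s=uq\notin\fp$ for some $q\in\fp$. Since $s\fp\subseteq qR$, the prime $\fp$ is minimal over $qR$ and has height one. By Proposition \ref{noether}(5) and prime avoidance, $\fa$ contains a non-zero-divisor modulo $xR$. Now use (1).

(3) We use the argument of Chevalley's lemma. Take $x,y$ from Lemma \ref{separated}. For fixed $n$, the chain $J_k(x,y)+\fm^n$ stabilizes at some $\fb_n$, and $\fb_{n+1}+\fm^n=\fb_n$. By completeness, any element of $\fb_n/\fm^n$ lifts to an element $r\in\bigcap_j\fb_j$. By Proposition \ref{noether}(2), $r$ lies in every $J_k(x,y)$, so $r=0$. Hence $J_k(x,y)\subseteq\fm^n$ for large $k$.
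\end{proof}

This proves Theorem B. Lemma \ref{presentation} also gives $\lambda_A=\lambda_R$, and hence $\dim A=\dim R$.

\begin{rmk}
In case (3), $R$ itself is recovered. The limit map $A\to R$ is surjective and multiplicative with zero kernel, so $A$ is a domain. If $\alpha,\beta\neq0$ have the same image, then $g_n\alpha\to\beta$ for some $g_n\in G$. The sequence $g_n$ converges by the Artin--Rees lemma, so $\beta\in G\alpha$. Thus $R=A/G$ as a monoid, and the sum of $\alpha G$ and $\beta G$ in $R$ consists of the orbits in the closure of $\alpha G+\beta G$.
\end{rmk}

\subsection{Regular local hyperrings}

\begin{thm}\label{regular}
Let $(R,\fm)$ be a regular local hyperring of dimension $d$.
\begin{enumerate}
\item $R$ is a hyperdomain with unique factorization.
\item $R_\fp$ is regular for every prime $\fp$.
\item If $\fb+\fc$ has radical $\fm$, then $\dim R/\fb+\dim R/\fc\leq d$.
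\end{enumerate}
\end{thm}
\begin{proof}
We use these three statements for regular local rings, where they are theorems of Auslander--Buchsbaum and Serre \cite[Chapters IV--V]{Se}.

Let $\fm=(x_1,\dots,x_d)$. Adjoining the monomials of degree $n$ in lexicographic order filters $\fm^n/\fm^{n+1}$ with steps of length at most one. If one monomial gave a trivial step, so would all its multiples. Then $\lambda_R(n)=O(n^{d-1})$, contrary to Proposition \ref{noether}(3). So $\lambda_R(n)=\binom{n+d-1}{d}$. For $d\geq1$ we get
\[\ell\bigl(R/(\fm^{n+1}:x_1)\bigr)=\lambda_R(n+1)-\lambda_{R/x_1R}(n+1)\geq\binom{n+d}{d}-\binom{n+d-1}{d-1}=\lambda_R(n).\]
As $\fm^n\subseteq(\fm^{n+1}:x_1)$, equality holds. Hence $(0:x_1)\subseteq\bigcap\fm^n=0$, and $R/x_1R$ is regular of dimension $d-1$. If $d=0$, then $R$ is a hyperfield. If $d=1$, every nonzero element is a unit times a power of $x_1$. The theorem is clear in these cases.

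Let $d\geq2$. Then $x_1,x_2$ is a regular sequence, so $(R,\fm)$ has a formal presentation $(A,G)$. The local ring $(A,\fn)$ is regular because $\lambda_A=\lambda_R$.

Each $r\in R$ has a lift $\hat r\in A$ lying over $r$ at every level, since the $G_n$ form a surjective system. For $\fb=(r_1,\dots,r_s)$, put $\hat\fb=(\hat r_1,\dots,\hat r_s)$. Then $\hat\fb+\fn^n$ corresponds to $\fb+\fm^n$ for all $n$. The intersection theorem in $R$ and in $A$ shows that $\hat\fb$ depends only on $\fb$, and that $r\in\fb$ if and only if $\hat r\in\hat\fb$. In particular, $R$ is a hyperdomain. Also $\lambda_{R/\fb}=\lambda_{A/\hat\fb}$, so $\dim R/\fb=\dim A/\hat\fb$. This gives (3).

For (1), let $q\in R$ be irreducible, let $a\notin qR$, and put $\fc=(qR:a)$. We claim that $\hat\fc=(\hat qA:\hat a)$. The inclusion $\subseteq$ is clear. Conversely, let $\beta\hat a\in\hat qA$, and choose $r\in R$ with the same image as $\beta$ in $R/\fm^n$. Then $ra\in qR+\fm^n$. Proposition \ref{noether}(1), applied in $R/qR$, gives $r\in\fc+\fm^{n-c}$ with $c$ independent of $n$. So $\beta\in\bigcap_n(\hat\fc+\fn^{n-c})=\hat\fc$.

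Since $A$ has unique factorization, $\hat\fc$ is principal. Since $A$ is local, $\hat\fc$ is generated by the lift of one of the generators of $\fc$. Thus $\fc$ is principal. It is proper and contains $q$, so $\fc=qR$. Hence irreducible elements are prime, and (1) follows from the chain condition.

By (1), primes of height at most one are principal, and (2) holds for them. A prime $\fp$ of larger height contains a prime element $x$ and some $y\notin xR$, so it is wide. Let $B$ be the ring of its formal presentation, and let $\fq\subseteq B$ be the prime over $\fp$. Then $B$ is local with $\lambda_B=\lambda_R$. So $B$ is regular, and therefore so is $B_\fq$. Lemma \ref{presentation} gives $\lambda_{R_\fp}=\lambda_{B_\fq}$. This function determines both the dimension and the number of generators of the maximal hyperideal, so $R_\fp$ is regular.
\end{proof}

\section{Geometric aspects of rigidity}

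A \emph{Noetherian integral hyperring scheme} is an irreducible space $X$ with a sheaf of hyperrings, covered by finitely many \emph{charts} $\Spec R$ with $R$ a Noetherian hyperdomain. It is \emph{normal} if these $R$ can be chosen normal. By \cite[\S4.2]{Jun}, $\mathcal O_X(D(f))=R_f$ on a chart, and the stalks and hyperrings of sections are strict sub-hyperrings of the function hyperfield of $X$.

For an integral scheme $Y$ and a subgroup $G\subseteq\Gamma(Y,\mathcal O_Y)^\times$, we write $Y/G$ for the space $Y$ with the sheaf $U\mapsto\mathcal O_Y(U)/G$.

\subsection{Hyperring schemes in codimension two}

\begin{thm}\label{codim}
Let $X$ be a normal Noetherian integral hyperring scheme, and let $Z\subseteq X$ be closed of codimension at least two. For each normal chart $\Spec R$ meeting $Z$, let $\fa$ be the radical hyperideal of $Z$ and let $A$ be the ring of the formal presentation of $(R,\fa)$. Then the $\Spf A$ glue canonically to a Noetherian formal scheme with underlying space $Z$.

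If $Z$ is irreducible, then $Z$ with its reduced structure is $Y/G$ for an integral scheme $Y$.
\end{thm}
\begin{proof}
By the proof of Proposition \ref{wide}(2), $\fa$ contains a regular sequence, so the formal presentation $(A_n)$ exists. Lemma \ref{presentation} identifies $\Spec A_n$ with $Z\cap\Spec R$. If $D(f)$ meets $Z$, the same lemma shows that localizing the $A_n$ at lifts of $f$ gives a formal presentation of $(R_f,\fa R_f)$. The hyperideal $\fa R_f$ is again wide.

As for ordinary schemes, the intersection of two charts is covered by open sets which are principal in both. On each of these, Theorem \ref{cohen} gives a unique isomorphism between the two formal presentations. By uniqueness, these isomorphisms agree on overlaps and satisfy the cocycle condition.

If $Z$ is irreducible, the $\Spec A_1$ glue to an integral scheme $Y$. Its function field presents the function hyperfield of $Z$. By Lemma \ref{presentation}(2), the group of that presentation equals the group $G_1$ of every chart.
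\end{proof}

The next two examples show the limits of these results.

\begin{eg}\label{dimone}
Let $H$ be a hyperfield, and let $R=\{0\}\cup\{ax^i:a\in H^\times,\ i\geq0\}$ be the valuation hyperring of the layered hyperfield $H\rtimes\mathbb Z$ of \cite{BS}. It is complete and regular of dimension one, and $R/xR=H$. If $H$ is not classical, then $(R,xR)$ has no formal presentation (cf.\ \cite{Li}).
\end{eg}

\begin{eg}\label{mixed}
We adapt the product of hyperfields studied in \cite{LL}. Take $d\geq2$ and primes $p_1\neq p_2$. Put $A_i=\mathbb F_{p_i}[[x_1,\dots,x_d]]$ and $R_i=A_i/A_i^\times$, with maximal hyperideal $\fm_i$. Let $R\subseteq R_1\times R_2$ consist of $0$ and the pairs with both entries nonzero. Define sums by intersecting coordinatewise sums with $R$. They are nonempty because $\fm_i\subseteq1-1$ in $R_i$.

The only axiom needing proof is associativity. Let $w\in(u+v)+z$, and choose $s\in v+z$ in $R_1\times R_2$ with $w\in u+s$. If one of $u,v,z,w$ is zero, then $s\in R$. Otherwise, $s_i=0$ forces $z_i=-v_i$ and $w_i=u_i$, so we may replace $s_i$ by $u_iv_ix_1$. Thus $R$ is a hyperdomain.

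For nonzero $u,v$ we have $(u_1,v_2)\in u\,(1,v_2x_1)+v\,(u_1x_1,1)$. So the nonzero hyperideals are the sets $R\cap(\fb_1\times\fb_2)$ with $\fb_1,\fb_2\neq0$. Hence $R$ is Noetherian, with two maximal hyperideals $\mathfrak M_i$, and $R/\mathfrak M_i^n\simeq R_i/\fm_i^n$. Both localizations $R_{\mathfrak M_i}$ are regular of dimension $d$.

Suppose that $B\to R$ is a presentation. Then $B$ is a Noetherian domain, and its two completions are $A_1$ and $A_2$ by Theorem \ref{cohen}. So $B$ has characteristic both $p_1$ and $p_2$, which is absurd. Thus $R$ is not classical.
\end{eg}

\subsection{Hyperfields with bounded sets}

Our two global results come from one statement.

\begin{dfn}
A \emph{bornology} on a hyperfield $F$ is a family of subsets, called \emph{bounded}, which contains the finite sets and is closed under subsets, finite unions, and the operations $B+B$, $BB$ and $(B\setminus0)^{-1}$. It is \emph{transcendental} if for each bounded $B$ and each $d\geq1$ there is $t_{B,d}\in F$ such that $0\in\sum_{i=0}^db_it_{B,d}^i$ with $b_i\in B$ forces all $b_i=0$. In that case $F$ is unbounded.
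\end{dfn}

\begin{thm}\label{born}
A hyperfield $F$ with a transcendental bornology has a presentation $K\to F$ by a field with the following property. Every homomorphism $\phi:k\to F$ from a field, with unbounded image, lifts to a unique field embedding $k\to K$.
\end{thm}
\begin{proof}
We first present a larger hyperfield. We then descend by arguing with generic elements, in the manner of Weil's group chunk theorem.

\emph{Step 1.} Let $F^*$ be the ultrapower of $F$ along an ultrafilter on the directed set of pairs $(B,d)$ which contains all its tails. It is a hyperfield containing $F$, and $L=\bigcup_BB^*$ is a strict sub-hyperfield of it. The element $(t_{B,d})$ is transcendental over $L$. So Theorem \ref{poly} gives a presentation $\pi:\Omega\to L$, where $\Omega$ is a field. Put $\Delta=\pi^{-1}(1)$.

Call a subset of $\Omega$ bounded if its image lies in some $B^*$. This is a bornology in which $\Delta$ is bounded. We write ``for almost all $c$'' to mean ``for all $c$ outside a bounded set''. Fractional linear transformations preserve this notion. For bounded $D\subseteq\Omega$ and almost all $c$,
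\begin{equation}\label{generic}
\delta+\delta'c=0\ \text{ with }\delta,\delta'\in D\quad\Longrightarrow\quad\delta=\delta'=0.
\end{equation}
Call $c\neq0$ \emph{free} if \eqref{generic} holds for $D=\Delta-\Delta$. This depends only on $\pm\pi(c)$. If $a$ is free and $g,h\in\Delta$, then
\begin{equation}\label{free}
1-ga=h(1-a)\quad\Longrightarrow\quad g=h=1.
\end{equation}
In other words, a free $a$ is determined by $\pi(a)$ and $\pi(1-a)$.

\emph{Step 2.} For free $a$ and almost all $c$, we claim that
\begin{align}
\bigl(1-\pi(ac)\bigr)\cap\bigl(\pi(1-a)+\pi(a)\pi(1-c)\bigr)&=\{\pi(1-ac)\},\label{pent1}\\
\bigl(1-\pi(a)\bigr)\cap\bigl(\pi(1-ac)-\pi(a)\pi(1-c)\bigr)&=\{\pi(1-a)\}.\label{pent2}
\end{align}
The inclusions $\supseteq$ are clear. An element of the first intersection is $\pi(1-gac)$, where $1-gac=h(1-a)+h'a(1-c)$ and $g,h,h'\in\Delta$. By \eqref{generic} we may compare coefficients of $c$. This gives $g=h'$ and $1-ga=h(1-a)$, so $g=1$ by \eqref{free}. An element of the second is $\pi(1-ga)$, where $1-ga=h(1-ac)-h'a(1-c)$. Here $h=h'$, and again $g=1$ by \eqref{free}.

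\emph{Step 3.} Let $\Sigma=\{c\in\Omega^\times:\pi(c),\pi(1-c)\in F\}$. This set is stable under inversion. It maps onto $F^\times$, so it is unbounded. Hence
\[M=\{a\in\Omega^\times:ac\in\Sigma\text{ for almost all }c\in\Sigma\}\]
is a group, and $\pi(M)\subseteq F^\times$.

If two sums of elements of $F$ meet in $F^*$, then they meet in $F$, by \L o\'s's theorem. So \eqref{pent1} shows that a free element of $\Sigma$ lies in $M$, and \eqref{pent2} shows that a free element of $M$ lies in $\Sigma$. Thus $M$ and $\Sigma$ differ by a bounded set. The subgroup $\pi(M)$ has bounded complement in $F^\times$, so it equals $F^\times$. Also, for almost all $c\in\Omega$,
\begin{equation}\label{flip}
c\in M\iff1-c\in M.
\end{equation}

The identity $-1=(1-c)/(c(1-c^{-1}))$ now gives $-1\in M$. If $a\in M$, then $c+a=c(1+a/c)\in M$ for almost all $c\in M$. So for $a,b\in M$ we have $c+a+b\in M$, that is $1+(a+b)/c\in M$, for almost all $c\in M$. If $a+b\neq0$, then \eqref{flip} gives $a+b\in M$. Therefore $K=M\cup\{0\}$ is a field. It maps onto $F$, and the fibers are the orbits of $K\cap\Delta$.

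\emph{Step 4.} To see that $K\to F$ is a presentation, we must lift each relation $w\in u+v$ in $F$ with $u,v\neq0$. Given $c\in M$, choose $p\in\pi(c)+w$ in $F$. By associativity there is $q\in\pi(c)+u$ in $F$ with $p\in q+v$. Choose $a,b\in\Omega$ over $u,v$ with $q=\pi(c+a)$ and $p=\pi(c+a+b)$. Since $p\in\pi(c)+w$, we also have $c+a+b=gc+\omega$ with $g\in\Delta$ and $\pi(\omega)=w$.

The elements $a,b,g,\omega$ lie in a bounded set which does not depend on $c$. So for almost all $c$, the elements $-a/c$ and $-b/(c+a)$ are free, and \eqref{generic} gives $a+b=\omega$. Now $-a/c\in\Sigma$, so $a\in K$. Then $-b/(c+a)\in\Sigma$, so $b\in K$. This is the required lift.

\emph{Step 5.} Pull the bornology back to $k$ along $\phi$, so that $k$ is unbounded. Call $c\in k^\times$ free if the elements over $\phi(c)$ are free. For such $c$, there is a unique $\tilde c\in K$ with $\pi(\tilde c)=\phi(c)$ and $\pi(1-\tilde c)=\phi(1-c)$.

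Let $a\in k$ be free. Applying $\phi$ to $1-ac=(1-a)+a(1-c)$ and using \eqref{pent1}, we get $\widetilde{ac}=\tilde a\tilde c$ for almost all $c$. Every $a\in k^\times$ is a product of two free elements. So there is a unique $\psi(a)\in K^\times$ with $\widetilde{ac}=\psi(a)\tilde c$ for almost all $c$. Put $\psi(0)=0$. Then $\psi$ is multiplicative, lifts $\phi$, and agrees with $c\mapsto\tilde c$ on free elements.

It follows that $\psi(1-c)=1-\psi(c)$ for almost all $c$, and the identity in Step 3 gives $\psi(-1)=-1$. Hence, for fixed $a$, we have $\psi(c+a)=\psi(c)+\psi(a)$ for almost all $c$. Expanding $\psi(c+a+b)$ in two ways shows that $\psi$ is additive. Any lift of $\phi$ sends a free $c$ to $\tilde c$, so $\psi$ is unique.
\end{proof}

\subsection{From complete hyperring schemes to ordinary schemes}

On a complete variety, every global function is constant. A much weaker condition already makes a hyperring scheme classical.

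\begin{thm}\label{complete}
Let $X$ be a Noetherian integral hyperring scheme. Suppose that $X$ has a nongeneric point at which no nonzero global function vanishes. Then $X\simeq Y/G$ for a Noetherian integral scheme $Y$.
\end{thm}
\begin{proof}
Let $(\mathcal O,\fm)$ be the stalk at that point, and let $F$ be the function hyperfield. Then $H=\Frac\Gamma(X,\mathcal O_X)$ is a strict sub-hyperfield of $\mathcal O$. Call a subset of $F$ bounded if it lies in $\{u/v:u,v\in E,\ v\neq0\}$ for a finitely generated $H$-submodule $E\subseteq\mathcal O$. This is a bornology.

Given $E$ and $d$, let $E'$ be the $H$-span of the products of $d+1$ elements of $E$. It has finite length over $H$, so $E'\cap\fm^n=0$ for some $n$ by Proposition \ref{noether}(2). Take $0\neq t\in\fm^n$. After clearing denominators, a relation of degree at most $d$ for $t$ with coefficients $u/v$ as above becomes $0\in\sum w_it^i$ with $w_i\in E'$. The first nonzero $w_i$ would lie in $t\mathcal O\cap E'=0$. So the bornology is transcendental.

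Let $\pi:K\to F$ be the presentation of Theorem \ref{born}, with group $G$. For nonempty open $U$, put $\mathcal O_Y(U)=\pi^{-1}\mathcal O_X(U)$. This is a subring of $K$ which presents $\mathcal O_X(U)$. By Lemma \ref{presentation}, the sheaf $\mathcal O_Y$ turns each chart $\Spec R$ into the Noetherian affine scheme $\Spec\pi^{-1}R$.
\end{proof}

\begin{rmk}
Suppose that $X$ is not a point and that $\Gamma(X,\mathcal O_X)$ is the tropical hyperfield $\mathbb T$. Then $k=\Gamma(Y,\mathcal O_Y)$ is a field, and $k\to\mathbb T$ is a nonarchimedean absolute value. On a chart $A/G$, the homomorphisms $A/G\to\mathbb T$ over $\mathbb T$ are the multiplicative seminorms on $A$ which extend it. So the $\mathbb T$-points of $X$ are the Berkovich points of an ordinary $k$-scheme.
\end{rmk}

We now include archimedean places, following the notion of an adelic curve \cite{CM}. An \emph{absolute value} on a hyperfield $F$ is a multiplicative map $F\to\mathbb R_{\geq0}$, vanishing only at $0$, with $|c|\leq|a|+|b|$ for $c\in a+b$. It is \emph{nonarchimedean} if always $|c|\leq\max(|a|,|b|)$.

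\begin{dfn}
A \emph{product formula} on $F$ is a family of absolute values indexed by a measure space $(P,\mu)$, nonarchimedean outside a set of finite measure, such that $\log|a|_v$ is integrable with integral zero for each $a\neq0$. Its \emph{height} is $h(a)=\int\log^+|a|_v\,d\mu$. It is \emph{nontrivial} if $h$ is not identically zero.
\end{dfn}

\begin{thm}\label{product}
A hyperfield $F$ with a nontrivial product formula has a presentation $K\to F$ by a field. Every homomorphism $\phi:k\to F$ from a field with $h\circ\phi\not\equiv0$ lifts uniquely to an embedding $k\to K$. In particular, there is at most one such homomorphism from $\mathbb Q$.
\end{thm}
\begin{proof}
Let $m$ be the measure of the exceptional set. We have $h(ab)\leq h(a)+h(b)$, and $h(c)\leq h(a)+h(b)+m\log2$ for $c\in a+b$. The product formula gives $h(a^{-1})=h(a)$. So the sets of bounded height form a bornology.

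If $0\in\sum_{i=0}^db_it^i$ with $b_d\neq0$, then $d\geq1$, and the triangle inequality gives
\[h(t)\leq m\log d+\sum_{i<d}h(b_i/b_d).\]
Since $h(a^n)=nh(a)$, the height is unbounded. Hence the bornology is transcendental. For the same reason $\phi$ has unbounded image. Apply Theorem \ref{born}, and note that $\mathbb Q$ has at most one embedding in $K$.
\end{proof}

The product formula pulls back to $K$. So results on fields with a product formula, such as the Artin--Whaples characterization of global fields \cite{AW}, become available for hyperfields.

\appendix
\section{From Noetherian rings to Noetherian hyperrings}\label{app}

The following facts belong to the abstract ideal theory of R.~P.~Dilworth \cite{Di} and E.~W.~Johnson \cite{Jo}. We give direct proofs for hyperrings.

\begin{pro}\label{noether}
Let $R$ be a Noetherian hyperring with hyperideals $\fa,\fb$.
\begin{enumerate}
\item There is $c\geq1$ with $\fa^n\cap\fb\subseteq\fa^{n-c}\fb$ for all $n\geq c$.
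\item If $(R,\fm)$ is local, then $\bigcap_n(\fb+\fm^n)=\fb$.
\item If $R$ is local, then $d=\dim R$ is finite, and $\lambda_R(n)/n^d$ lies between two positive constants.
\item A prime minimal over a hyperideal with $s$ generators has height at most $s$.
\item The zero-divisors modulo $\fb$ form a finite union of primes of the form $(\fb:r)$.
\end{enumerate}
\end{pro}
\begin{proof}
The usual proofs of (5) and of the finiteness of the set of minimal primes use only annihilators and chains of submodules, so they apply unchanged. In the usual proof of prime avoidance, any element of the multi-valued sum will do. Nakayama's lemma holds because $u\in ru+N$ with $r\in\fm$ gives $su\in N$ for some unit $s\in1-r$.

(1) Let $\fa=(x_1,\dots,x_s)$. For $\alpha\in\mathbb N^s$, let $M_\alpha$ be generated by the monomials of degree $|\alpha|$ which precede $x^\alpha$ lexicographically. Put $L_\alpha=((\fb+M_\alpha):x^\alpha)$. Then $L_\alpha\subseteq L_{\alpha+e_i}$. By Dickson's lemma and the chain condition, there is $c$ such that each $\alpha$ with $|\alpha|>c$ has $L_\alpha=L_{\alpha-e_i}$ for some $i$.

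Let $n>c$, and let $u\in\fb$ lie in $rx^\alpha+M_\alpha$ with $|\alpha|=n$. Then $r\in L_\alpha=L_{\alpha-e_i}$, so some $v\in\fb$ lies in $rx^{\alpha-e_i}+M_{\alpha-e_i}$. Hence $u\in x_iv+u'$ with $u'\in\fb\cap M_\alpha$. Induction on $\alpha$ gives $\fa^n\cap\fb=\fa(\fa^{n-1}\cap\fb)$, and (1) follows.

(2) We may assume $\fb=0$. By (1), $\fc=\bigcap\fm^n$ satisfies $\fc=\fm\fc$, so $\fc=0$.

(3) and (4). If $\fm$ is minimal over a hyperideal $\fq$ with $s$ generators, then $R/\fq$ has finite length. Counting monomials gives $\lambda_R(n)\leq\ell(R/\fq^n)=O(n^s)$.

On the other hand, a chain of primes $\fp_0\subsetneq\dots\subsetneq\fp_e$ forces $\lambda_R(n)\geq\epsilon n^e$ for some $\epsilon>0$. To see this for $e\geq1$, assume $\fp_0=0$ and take $0\neq f\in\fp_1$. By (1), $(\fm^n:f)\subseteq\fm^{n-c}$. So
\[\lambda_R(n)=\lambda_{R/fR}(n)+\ell\bigl(R/(\fm^n:f)\bigr)\geq\lambda_{R/\fp_1}(n)+\lambda_R(n-c),\]
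and we conclude by induction on $e$.

These two estimates give (4), the finiteness of $d$, and the lower bound in (3). Choosing elements successively outside minimal primes, we find $\fq$ as above with $d$ generators. This gives the upper bound.
\end{proof}

\end{document}
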